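# Discrete entropy of orthogonal polynomials: universality, arithmetic peaks and the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aptekarev, Dehesa, Martínez-Finkelshtein and Yáñez computed the discrete Shannon entropy of Chebyshev polynomials at their zeros. From numerical data for Jacobi, Pollaczek and Meixner polynomials they conjectured that the entropy has a semiclassical limit. We determine the bulk asymptotics for all three families as cases of general theorems. The value $\log(2n/e)$ is universal for regular measures with a local Szegő condition. We find the profile of the arithmetic peaks, and the Jacobi weights for which the Chebyshev GCD law persists. For slowly varying recurrence coefficients, turning points included, the entropy minus $\log(2n/e)$ converges to the entropy of the classical position density.

## 1. Introduction and results

Let $\mu$ be a probability measure on $\mathbb R$ whose absolutely continuous part has density $w$. Its orthonormal polynomials satisfy
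$$xp_k=b_{k+1}p_{k+1}+a_kp_k+b_kp_{k-1},\qquad p_{-1}=0,\quad p_0=1 .$$
Put $K_n(x,y)=\sum_{k<n}p_k(x)p_k(y)$ and $F(s)=s\log s$. The Shannon entropy of the probability vector $(p_k(x)^2/K_n(x,x))_{k<n}$ is
$$S_n(x)=\log n-\frac1n\sum_{k<n}F(u_k^2),\qquad u_k=p_k(x)\sqrt{n/K_n(x,x)} .$$
We study
$$D_n(x)=S_n(x)-\log\frac{2n}{e}=1-\log 2-\frac1n\sum_{k<n}F(u_k^2).\tag{1}$$
Write $D_{n,j}=D_n(\lambda_{n,j})$, where $\lambda_{n,1}>\dots>\lambda_{n,n}$ are the zeros of $p_n$. Fractions $s/q$ are always in lowest terms.

### Previous results

Let $\mathcal R(x)=-2\sum_{k\ge1}\zeta(2k+1)x^{2k+1}$. The main theorems of [ADMY] state that, for Chebyshev polynomials of the first and second kind respectively,
$$D_{n,j}=\frac{\log2}{n}+\mathcal R\Big(\frac{\gcd(2j-1,n)}{2n}\Big),\qquad D_{n,j}=\log\frac{n+1}{n}+\mathcal R\Big(\frac{\gcd(j,n+1)}{n+1}\Big).$$
These formulas describe downward peaks. For other Jacobi weights, [ADMY] observed peaks in both directions numerically. That paper also computed Pollaczek and Meixner examples, and conjectured that the suitably rescaled entropies have a "semiclassical" limit.

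The strongest later result that I know of is due to Martínez-Finkelshtein, Nevai and Peña [MNP]. They treat $d\mu=(1-x)^\alpha(1+x)^\beta h(x)\,dx$, with $h$ analytic and positive on $[-1,1]$, at a fixed point $x=\cos\theta$. They prove that $D_n(x)\to0$ if $\theta/\pi\notin\mathbb Q$, and they compute the limit when $\theta/\pi\in\mathbb Q$. Their results at zeros concern only Chebyshev polynomials. Pollaczek and Meixner polynomials are outside their class.

### New results

A measure with support $[-1,1]$ is *regular* if $(b_1\cdots b_n)^{1/n}\to1/2$. This holds, for example, if $w>0$ a.e. on $[-1,1]$; see [ST].

**Theorem 1 (universality).** Let $\mu$ be regular on $[-1,1]$, and let $I\subset(-1,1)$ be an open interval.

**(a)** Suppose $\mu$ is absolutely continuous on $I$, with $w$ continuous and positive there. Let $x_n\to\cos\theta\in I$ be any real sequence, where $0<\theta<\pi$. If $\theta/\pi\notin\mathbb Q$, then $D_n(x_n)\to0$. If $\theta/\pi=s/q$, then
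$$\mathcal R\Big(\frac1q\Big)\le\liminf D_n(x_n)\le\limsup D_n(x_n)\le 2\mathcal R\Big(\frac1{2q}\Big)-\mathcal R\Big(\frac1q\Big).$$
Every value in this interval occurs as a limit for some such measure.

**(b)** Suppose only that $\log w\in L^1(I)$, with no condition on the singular part. Then for a.e. $x\in I$ we have $D_n(x_n)\to0$ whenever $x_n=x+O(1/n)$. Moreover, for each $\varepsilon>0$, only $o(n)$ zeros $\lambda_{n,j}\in I$ have $|D_{n,j}|\ge\varepsilon$.

Thus the Chebyshev peak $\mathcal R(1/q)$ is the deepest possible one in the class (a). The proof in [MNP] uses pointwise asymptotics of $p_k$, which can fail for continuous positive weights [A]. We use instead a higher integrability estimate in the degree (Proposition 8).

For $q\ge2$ define
$$R_q(\phi)=-\sum_{l\ge1}\frac{2\cos(2lq\phi)}{lq\,(l^2q^2-1)} .$$

**Theorem 2 (peak profile).** Suppose that the sequences $a_k-\mathsf a/k$ and $2b_k-1-\mathsf b/k$ are absolutely summable for some real $\mathsf a,\mathsf b$. Let $\cos\vartheta_n$ be a zero of $p_n$, with $\vartheta_n\to\theta\in(0,\pi)$. If $\theta/\pi\notin\mathbb Q$, then $D_n(\cos\vartheta_n)\to0$. If $\theta/\pi=s/q$, then
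$$D_n(\cos\vartheta_n)=\int_0^1R_q\big(\tau_n(1-t)-\kappa\log t\big)\,dt+o(1),\qquad \tau_n=n(\vartheta_n-\theta),\quad \kappa=\frac{\mathsf a+\mathsf b\cos\theta}{\sin\theta}.$$

The symmetric Pollaczek polynomials have $a_k=0$ and $4b_k^2=\frac{k(k+2\lambda-1)}{(k+\lambda+a)(k+\lambda+a-1)}$, so $\kappa=-a\cot\theta$. Jacobi polynomials have $\kappa=0$.

**Corollary 3 (Jacobi polynomials).** For the Jacobi weight with parameters $\alpha,\beta>-1$, put $J=2j+\alpha-\frac12$ and $N=2n+\alpha+\beta+1$. If $j/n\to s/q\in(0,1)$ and $\nu=qJ-sN$, then
$$D_{n,j}=-\sum_{l\ge1}\frac{2}{lq(l^2q^2-1)}\,\frac{\sin\pi l\nu}{\pi l\nu}+o(1),\tag{2}$$
where the last quotient is $1$ when $\nu=0$. There is a dichotomy.

- If $\alpha,\beta\in\frac12+\mathbb Z$, then $D_{n,j}=\mathcal R(\gcd(J,N)/N)+o(1)$, uniformly for $j/n$ in compact subsets of $(0,1)$.
- Otherwise $D_{n,j}$ has both strictly positive and strictly negative limit points along sequences with $j/n\to1/2$ or $j/n\to1/3$.

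For the semiclassical limit we let the coefficients $a_k=a_{k,n}$ and $b_k=b_{k,n}>0$, $0\le k\le n$, depend on $n$. Consider a real eigenvector
$$b_{k+1}u_{k+1}+a_ku_k+b_ku_{k-1}=y_nu_k\quad(0\le k<n),\qquad u_{-1}=u_n=0,\qquad \sum_ku_k^2=n,\tag{3}$$
and define $D_n$ by the right side of (1).

**Theorem 4 (semiclassical limit).** Let $y_n\to y$, let $a,b\in C[0,1]$, and put $Q=4b^2-(y-a)^2$. Assume:

1. $\max_k\big(|a_k-a(k/n)|+|b_k-b(k/n)|\big)\to0$.
2. $\{Q\ge0\}$ is an interval $[t_-,t_+]$ with $t_-<t_+$.
3. On a neighbourhood of $[t_-,t_+]$ in $[0,1]$, the functions $a,b$ are $C^1$, $b>0$, and the zeros of $Q$ are simple. On this neighbourhood, $n(a_{k+1}-a_k)-a'(k/n)\to0$ and $n(b_{k+1}-b_k)-b'(k/n)\to0$ uniformly.
4. $\theta(t):=\arccos\frac{y-a(t)}{2b(t)}\notin\pi\mathbb Q$ for a.e. $t\in[t_-,t_+]$.

Let $\rho$ be the probability density on $[t_-,t_+]$ proportional to $Q^{-1/2}$. Then
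$$D_n\to-\int_{t_-}^{t_+}\rho\log\rho\,dt .$$

**Corollary 5.** Suppose the coefficients of a fixed measure satisfy
$$k(b_{k+1}/b_k-1)\to\gamma>0,\qquad k(a_{k+1}-a_k)/b_k\to2\omega\gamma .$$
Let $\lambda_{n,j}/(2b_n)\to y$, where $y\neq0$ and $\min(0,\omega-1)<y<\max(0,\omega+1)$. Then $D_{n,j}\to-\int\rho\log\rho$, with $Q(t)=t^{2\gamma}-(y-\omega t^\gamma)^2$. In particular:

- **Meixner** $M_n^{(\beta,c)}$. Put $r=\frac{2\sqrt c}{1-c}$ and $m=\frac{1+c}{1-c}$. If $\lambda_{n,j}/n\to x\in(0,m+r)$, then
$$D_{n,j}\to\log(rx\Phi)+\frac1\Phi\int_0^\Phi\log\sin\phi\,d\phi,\qquad \Phi=\arccos\max\Big(-1,\frac{m-1/x}{r}\Big).$$
- **Hermite** (weight $e^{-x^2}$). If $\lambda_{n,j}/\sqrt{2n}\to x$ with $0<|x|<1$, then $D_{n,j}\to\log(2(1-x^2)/e)$.
- **Laguerre.** If $\lambda_{n,j}/(4n)\to x\in(0,1)$, then $D_{n,j}\to\log(2(1-x)/e)$.

The Meixner limit does not depend on $\beta$, which explains an observation in [ADMY].

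These results settle the bulk form of the conjecture for the three families that motivated it. For Jacobi and Pollaczek polynomials the limit is constant apart from the peaks. For Meixner polynomials it is a nonconstant function without peaks. All our formulas are asymptotic, and we do not treat the edges of the zero distribution.

**Related ideas.** Bessonov and Nicolau [BN] proved that $|\varphi_k|^2$ is nearly constant in Cesàro mean for Szegő measures on the circle. Section 4 contains a local real-line analogue with a different proof. Such a statement does not by itself control $u_k^2\log u_k^2$. Muckenhoupt conditions in the space variable appear in Bessonov's work [B], under global hypotheses on the measure. The density $\rho$ is the familiar discrete WKB density [Br, ZFG]. At turning points we use Widman's hole-filling device [W].

Throughout, $c,C$ denote positive constants that may change from line to line.

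## 2. Averaging

Let $G(\phi)=F(2\sin^2\phi)$. Multiply the Fourier series $\log(2\sin^2\phi)=-\log2-2\sum_{m\ge1}m^{-1}\cos2m\phi$ by $1-\cos2\phi$. This gives the absolutely convergent expansion
$$G(\phi)=1-\log2+\Big(\log2-\frac32\Big)\cos2\phi+\sum_{m\ge2}\frac{2\cos2m\phi}{m(m^2-1)}.\tag{4}$$
Consequently, for $\theta\in(0,\pi)$ and uniformly in $\phi$,
$$\lim_{L\to\infty}\frac1L\sum_{r<L}G(\phi+r\theta)=\begin{cases}1-\log2,&\theta/\pi\notin\mathbb Q,\\ 1-\log2-R_q(\phi),&\theta/\pi=s/q.\end{cases}\tag{5}$$

We have $R_q'(\phi)=4\sum_l\sin(2lq\phi)/(l^2q^2-1)$. This is nonnegative on $[0,\pi/(2q)]$, because
$$\frac1{l^2q^2-1}=\int_0^\infty e^{-lqt}\sinh t\,dt,\qquad \sum_{l\ge1} r^l\sin l\xi=\frac{r\sin\xi}{1-2r\cos\xi+r^2}.$$
Since $R_q$ is even and $\pi/q$-periodic, its range is
$$\big[R_q(0),\,R_q(\pi/(2q))\big]=\big[\mathcal R(1/q),\ 2\mathcal R(1/(2q))-\mathcal R(1/q)\big].\tag{6}$$
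The endpoint values follow by expanding $1/(l^2q^2-1)$ in a geometric series and separating even and odd $l$.

**Lemma 6.** Let $g$ and $\theta$ be continuous on $[t_1,t_2]$. Let real numbers $\phi_k=\phi_{k,n}$ satisfy $\phi_{k+1}-\phi_k=\theta(k/n)+o(1)$ uniformly. If $m\in\mathbb Z$ and $m\theta(t)\notin\pi\mathbb Z$ a.e., then
$$\frac1n\sum_{t_1n\le k\le tn}g(k/n)e^{2im\phi_k}\to0\qquad\text{uniformly in }t\in[t_1,t_2].$$

*Proof.* Split the sum into blocks of fixed length $L$. Up to $o(1)$, each block is a geometric sum. So the upper limit of the supremum over $t$ is at most $\|g\|_\infty\int\min\big(1,(L|\sin m\theta|)^{-1}\big)dt$. Let $L\to\infty$. ∎

## 3. Higher integrability in the degree

In this section $\mu$ is supported in $[-1,1]$ and need not be regular. Fix $x$ and $0<\delta\le1$, and put
$$I_0=[x-\delta,x+\delta],\qquad P_h(y)=\frac{h}{\pi((y-x)^2+h^2)},\qquad\langle g\rangle_h=\int_{I_0}gP_h\,dy .$$

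**Lemma 7.** Let $T$ be a polynomial of degree at most $l$, where $l\ge1$, and let $h=1/l$. Then
$$\max_{|\zeta-x|\le h}\log_+|T(\zeta)|\le C_\delta\big(1+\langle\log_+|T|\rangle_h\big).$$
The same bound holds for $\log_+|hT'(x)|$.

*Proof.* Let $B=\langle\log_+|T|\rangle_h$. Since $P_h\ge h/(2\pi)$ on $I_0$, we have $\log_+|T|\le ClB$ on a subset of $I_0$ of at least half its measure. The Remez and Chebyshev inequalities then give
$$\log_+|T(y)|\le Cl\big(B+\log(2+|y-x|)\big),\qquad y\in\mathbb R.$$
Using $P_h\le h/(y-x)^2$ outside $I_0$, we get $\int_{\mathbb R}\log_+|T|\,P_h\,dy\le C(1+B)$.

For nonreal $\zeta$,
$$\log_+|T(\zeta)|\le\int_{\mathbb R}\log_+|T(y)|\,\frac{|\operatorname{Im}\zeta|}{\pi|y-\zeta|^2}\,dy .$$
The average of this kernel over the disc $|\zeta-x|<2h$ is at most $CP_h(y)$. Indeed, it is $O(1/h)$ by horizontal integration, and it is $O(h/(y-x)^2)$ for $|y-x|>4h$. The sub-mean value inequality gives the first claim, and Cauchy's estimate gives the second. ∎

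**Proposition 8.** Suppose that
$$\int P_h\,d\mu+\langle\log_+(1/w)\rangle_h\le\Lambda\qquad\text{for all }h\in[1/(n+1),1].\tag{7}$$
Then there are $\eta,C>0$, depending only on $\delta$ and $\Lambda$, such that
$$K_{n+1}(\zeta,\bar\zeta)\le Cn\quad(|\zeta-x|\le1/n),\qquad\quad\frac1n\sum_{k<n}|p_k(x)|^{2+\eta}\le C .$$

*Proof.* Let $\deg T\le n$ and $\int|T|^2d\mu=1$. We have $\log_+(|T|^2/n)\le|T|^2w/n+\log_+(1/w)$ and $P_{1/n}\le n$. Lemma 7 therefore gives $|T(\zeta)|^2\le Cn$ for $|\zeta-x|\le1/n$. Taking the supremum over $T$ proves the first bound.

For the second, let $\mathcal I$ be a set of $l$ consecutive nonnegative integers, where $2\le l\le n+1$. Put $h=1/l$ and $z=x+ih$.

*Step 1: a second solution adapted to the scale $h$.* Let $m(\zeta)=\int d\mu(y)/(y-\zeta)$. By (7), $\operatorname{Im}m(z)\le\pi\Lambda$. Choose a real $d\ne0$ with $|m(z)-d|\le\pi\Lambda+1$.

Put $b_0=1$, and let $r_k$ solve the recurrence with $r_{-1}=-1$ and $r_0=d$. Then $r_k/d$ are the orthonormal polynomials of the Jacobi matrix with $a_0$ replaced by $a_0-1/d$. Its $m$-function is $(1/m-1/d)^{-1}$. Hence the $r_k$ are orthonormal for a measure whose absolutely continuous part has density
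$$w_r(y)=w(y)/|m(y+i0)-d|^2 .$$

The positive harmonic function $\operatorname{Re}\sqrt{(m-d)/i}$ is at least $|m-d|^{1/2}/\sqrt2$, and it dominates the Poisson integral of its boundary values. Therefore
$$\int|m(y+i0)-d|^{1/2}P_h(y)\,dy\le\sqrt2\,|m(z)-d|^{1/2}\le C.$$
Writing $w_p=w$, we obtain
$$\langle\log_+(1/w_f)\rangle_h\le C,\qquad f\in\{p,r\}.\tag{8}$$

*Step 2: a commutator bound.* For $f,g\in\{p,r\}$ put
$$M_{fg}(y,y')=(y-y')\sum_{k\in\mathcal I}f_k(y)g_k(y').$$
By the recurrence, this telescopes to the difference of two values of $b_k\big(f_k(y)g_{k-1}(y')-f_{k-1}(y)g_k(y')\big)$. So it is a kernel of rank at most $4$.

By Bessel's inequality, the operator $\Pi$ on $L^2(dy)$ with kernel $\sqrt{w_f(y)w_g(y')}\sum_{\mathcal I}f_k(y)g_k(y')$ is a contraction. So is the operator $Z$ of multiplication by $h/(y-z)$. The commutator $\Pi Z-Z\Pi$ has kernel
$$\frac{h\,M_{fg}(y,y')\sqrt{w_f(y)w_g(y')}}{(y-z)(y'-z)} .$$
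It has rank at most $4$ and norm at most $2$, so its squared Hilbert–Schmidt norm is at most $16$. That is,
$$\iint M_{fg}(y,y')^2\,w_f(y)w_g(y')P_h(y)P_h(y')\,dy\,dy'\le16/\pi^2 .$$
Together with (8), this gives
$$\iint_{I_0\times I_0}\log_+|M_{fg}(y,y')|\,P_h(y)P_h(y')\,dy\,dy'\le C.\tag{9}$$

*Step 3: a determinant of low degree.* The bound (9) also holds for $\Delta=M_{pp}M_{rr}-M_{pr}M_{rp}$. By the Cauchy–Binet formula,
$$\Delta(y,y')=(y-y')^2\sum_{j<k,\ j,k\in\mathcal I}t_{jk}(y)t_{jk}(y'),\qquad t_{jk}=p_jr_k-p_kr_j .$$
As a function of $k$, $t_{jk}$ solves the recurrence with $t_{jj}=0$ and $t_{j,j+1}=1/b_{j+1}$. So it is a polynomial of degree $k-j-1\le l-2$. Thus $\Delta$ has degree at most $l$ in each variable, wherever $\mathcal I$ is located.

Apply Lemma 7 to $y'\mapsto h\,\partial_y\Delta(x,y')$, and then to $y\mapsto\Delta(y,y')$ for each $y'\in I_0$. We obtain $h^2|\partial_y\partial_{y'}\Delta(x,x)|\le C$, that is,
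$$\sum_{j<k,\ j,k\in\mathcal I}t_{jk}(x)^2\le Cl^2.\tag{10}$$

*Step 4: the Muckenhoupt condition.* Evaluate everything at $x$. Choose $s_k=r_k+d'p_k$ orthogonal to $(p_k)$ in $\ell^2(\mathcal I)$. By Lagrange's identity, the left side of (10) equals $\sum_{\mathcal I}p_k^2\sum_{\mathcal I}s_k^2$.

Put $W_k=p_k^2+p_{k+1}^2$. Since $b_{k+1}\le1$, we have $1\le t_{k,k+1}^2\le W_k(s_k^2+s_{k+1}^2)$. If $\mathcal I'$ is $\mathcal I$ without its last point, it follows that
$$\sum_{\mathcal I'}W_k\,\sum_{\mathcal I'}W_k^{-1}\le C|\mathcal I'|^2 .$$
So the step function $W_{\lfloor t\rfloor}$ is an $A_2$ weight on $[0,n)$, with a constant depending only on $\delta$ and $\Lambda$. The reverse Hölder inequality for $A_2$ weights [CF] gives, for some $\eta>0$,
$$\frac1n\sum_{k<n}W_k^{1+\eta/2}\le C\Big(\frac1n\sum_{k<n}W_k\Big)^{1+\eta/2}.$$
The right side is bounded by the first part of the proposition. ∎

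## 4. Proof of Theorem 1

We use the following known facts about regular measures on $[-1,1]$. Write $x=\cos\theta$ and $\sigma=\sin\theta$.

**(R)** We have $\frac1n\sum_{k=1}^{n}(|a_k|+|b_k-\frac12|)\to0$ [S1]. The normalized zero counting measures converge to $dx/(\pi\sqrt{1-x^2})$ [ST].

**(U)** Locally uniformly in real $\xi,\xi'$,
$$\frac1nK_n\Big(x+\frac\xi n,\,x+\frac{\xi'}n\Big)\to\frac{\sin((\xi-\xi')/\sigma)}{\pi w(x)(\xi-\xi')}.$$
In case (a) this holds locally uniformly in $x\in I$ [MNT, L]. In case (b) it holds for a.e. $x\in I$ [F, T]. At such a point, the length $\ell_n(x)$ of the gap between consecutive zeros of $p_n$ that contains $x$ satisfies $n\ell_n(x)\to\pi\sigma$ (the Freud–Levin theorem [S2]).

Let $x_n\to x$ be as in (a) or (b). For large $n$, condition (7) holds at $x_n$ with constants independent of $n$. In case (a) this is immediate. In case (b) it holds at a.e. $x$, for all $h\le1$, by the Hardy–Littlewood maximal theorem. It passes to $x_n=x+O(1/n)$ because the two Poisson kernels are comparable for $h\ge1/(n+1)$.

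The limit (U) remains valid with centre $x_n$. By the first bound of Proposition 8 and Vitali's theorem, it may be differentiated in $\xi$ and $\xi'$ at $0$. Replacing $n$ by $\lfloor tn\rfloor$, we get for each $t\in(0,1]$
$$\frac1n\sum_{k<tn}p_k(x_n)^2\to\frac{t}{\pi w(x)\sigma},\qquad\frac1{n^3}\sum_{k<tn}p_k'(x_n)^2\to\frac{t^3}{3\pi w(x)\sigma^3}.\tag{11}$$

*Step 1: a complex wave.* Put $\gamma_n^2=n/K_n(x_n,x_n)$ and
$$u_k=\gamma_np_k(x_n),\qquad v_k=\gamma_n\sigma p_k'(x_n)/k,\qquad\psi_k=u_k+iv_k .$$
By (11) and partial summation, $\frac1n\sum_{\varepsilon n\le k<n}|\psi_k|^2\to2(1-\varepsilon)$ for each $\varepsilon\in(0,1)$. By monotonicity, (11) is uniform in $t$. Hence there is a sequence $\varepsilon_n\to0$ with $\varepsilon_nn\to\infty$ such that
$$\frac1n\sum_{\varepsilon_nn\le k<n}|\psi_k|^2\to2,\qquad\max_{\varepsilon_nn\le k\le n}\Big|\frac{\gamma_n^2K_k(x_n,x_n)}{k}-1\Big|\to0.\tag{12}$$

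By (R), we can choose $\delta_n\to0$ with $\delta_n\ge|x_n-x|+1/(\varepsilon_nn)$ such that $|a_k|+|b_k-\frac12|\le\delta_n$ for all but $\delta_nn$ indices $k<n$. Choose integers $L=L_n\to\infty$ with $L\delta_n\to0$.

Split $[\varepsilon_nn,n)$ into blocks of $L$ consecutive integers, discarding a remainder. Call a block *good* if $|a_k|+|b_k-\frac12|\le\delta_n$ throughout it. Good blocks cover $n-o(n)$ indices. All estimates below are uniform over good blocks.

*Step 2: the amplitude is constant on most blocks.* Inside a good block, the recurrence and its derivative give
$$\psi_{j+1}-2\cos\theta\,\psi_j+\psi_{j-1}=O(\delta_n)(|\psi_j|+|\psi_{j-1}|).$$
The powers of the unperturbed transfer matrix are bounded. So, if the block starts at $k$,
$$\psi_{k+r}=Ae^{ir\theta}+Be^{-ir\theta}+O(L\delta_n)(|A|+|B|),\qquad0\le r<L,$$
where $A,B$ are chosen to make the error vanish for $r=0,1$. The mean of $|\psi|^2$ over the block is therefore $(1+o(1))(|A|^2+|B|^2)$.

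The confluent Christoffel–Darboux formula and (12) give
$$v_{k+1}u_k-\frac k{k+1}u_{k+1}v_k=\frac{\sigma\gamma_n^2K_{k+1}(x_n,x_n)}{(k+1)b_{k+1}}=2\sigma+o(1).$$
Since $\operatorname{Im}(\psi_{k+1}\bar\psi_k)=\sigma(|A|^2-|B|^2)$, we conclude that
$$|A|^2-|B|^2=2+o(1)(1+|A|^2+|B|^2).\tag{13}$$

Thus the mean of $|\psi|^2$ is at least $2-o(1)$ on every good block. By (12) and Markov's inequality, it equals $2+o(1)$ uniformly on a family of good blocks covering $n-o(n)$ indices. On these blocks (13) forces $B=o(1)$ and $|A|^2=2+o(1)$. Hence
$$u_{k+r}=\sqrt2\sin(\phi+r\theta)+o(1),$$
with a phase $\phi$ that depends on the block.

*Step 3: the entropy.* By Proposition 8 and Hölder's inequality, the remaining $o(n)$ indices contribute $o(1)$ to (1). Now apply (5) on each retained block. If $\theta/\pi\notin\mathbb Q$, we get $D_n(x_n)\to0$. If $\theta/\pi=s/q$, then $D_n(x_n)$ is within $o(1)$ of an average of values of $R_q$, and (6) applies. This proves the limits and bounds in (a), and the first assertion of (b).

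*Sharpness.* For Jacobi weights, Darboux's formula [Sz, Theorem 8.21.8] gives $u_k=\sqrt2\sin(k\theta+\phi)+o(1)$ at a fixed point, as $k,n\to\infty$, with
$$\phi=\frac{(\alpha+\beta+1)\theta}2-\frac{\alpha\pi}2+\frac\pi4.$$
So $D_n(x)\to R_q(\phi)$, as in [MNP]. Varying $\beta$ gives every phase modulo $\pi$.

*Counting zeros in (b).* Let $\lambda_n(x)$ be the left endpoint of the gap containing $x$. For a.e. $x\in I$ we have $\lambda_n(x)=x+O(1/n)$, so $D_n(\lambda_n(x))\to0$. Let $N_n$ be the number of zeros in $I$ with $|D_{n,j}|<\varepsilon$. Then
$$\frac{N_n+1}n\ge\int_I\mathbf 1\{|D_n(\lambda_n(x))|<\varepsilon\}\,\frac{dx}{n\ell_n(x)},$$
where the integrand is taken to be $0$ beyond the extreme zeros. Fatou's lemma gives $\liminf N_n/n\ge\int_I dx/(\pi\sqrt{1-x^2})$. By (R), this integral is the limiting proportion of all zeros that lie in $I$. ∎

## 5. The peaks

### Prüfer variables

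Let $u$ be a real solution of the recurrence at the point $y$. Put $\cos\theta_k=(y-a_k)/(2b_k)$. Consider a range of indices on which $X_k=(\theta_k,b_k)$ stays in a fixed compact subset of $(0,\pi)\times(0,\infty)$. Define
$$\zeta_k=\sqrt{\frac{b_k}{\sin\theta_k}}\,\big(e^{i\theta_k}u_k-u_{k-1}\big),\qquad\text{so that}\quad u_k=\frac{\operatorname{Im}\zeta_k}{\sqrt{b_k\sin\theta_k}}.\tag{14}$$
The real linear maps from $(u_k,b_ku_{k-1})$ to $\zeta_k$ and to $(u_{k+1},b_{k+1}u_k)$ both have determinant $1$. Hence
$$\zeta_{k+1}=A_k\zeta_k+B_k\bar\zeta_k,\qquad|A_k|^2-|B_k|^2=1.\tag{15}$$
Here $A_k$ and $B_k$ are fixed smooth functions of $(X_k,X_{k+1})$. Direct substitution shows that they equal $e^{i\theta_k}$ and $0$ when $X_{k+1}=X_k$. In particular,
$$\zeta_{k+1}=e^{i\theta_k}\zeta_k\big(1+O(|X_{k+1}-X_k|)\big).\tag{16}$$

### Proof of Theorem 2

Take $y=\cos\vartheta_n$. The variables (14) are defined for $k\ge k_*$, with $k_*$ independent of large $n$. The differences $|X_{k+1}-X_k|$ are bounded by a fixed summable sequence. So are the quantities $|\theta_k-\vartheta_n-\kappa_n/k|$, where $\kappa_n=(\mathsf a+\mathsf b\cos\vartheta_n)/\sin\vartheta_n\to\kappa$.

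Since $u_n=0$, the number $\zeta_n$ is real. Iterating (16) backwards from $n$ gives
$$u_k=\varrho_n(\sin\Phi_k+e_{k,n}),\qquad\Phi_k=(n-k)\vartheta_n-\kappa_n\log(k/n).$$
Here $\varrho_n$ is real, the $e_{k,n}$ are bounded, and $\sup_{n\ge k}|e_{k,n}|\to0$ as $k\to\infty$. The finitely many $u_k$ with $k<k_*$ are $O(|\varrho_n|)$.

Lemma 6, applied on intervals $[\varepsilon,1]$, gives $\frac1n\sum\sin^2\Phi_k\to\frac12$. Hence $\varrho_n^2\to2$ and
$$D_n=1-\log2-\frac1n\sum_{k=1}^{n-1}G(\Phi_k)+o(1).$$

Insert (4). By Lemma 6, the modes with $m\theta\notin\pi\mathbb Z$ contribute $o(1)$. This settles the irrational case. If $\theta/\pi=s/q$ and $q\mid m$, then
$$\cos2m\Phi_k=\cos 2m\big(\tau_n(1-k/n)-\kappa_n\log(k/n)\big).$$
Since $\tau_n=o(n)$ and $\kappa_n\to\kappa$, the average over $k$ differs by $o(1)$ from $\int_0^1\cos2m(\tau_n(1-t)-\kappa\log t)\,dt$. Summing over $m$, using the absolute convergence of (4), finishes the proof. ∎

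### Proof of Corollary 3

Here $a_k=O(k^{-2})$ and $2b_k-1=O(k^{-2})$, so $\kappa=0$. The classical asymptotics of Jacobi zeros [Sz, §§8.9, 8.21] give $\arccos\lambda_{n,j}=\pi J/N+o(1/n)$ in the bulk. Thus
$$2q\tau_n=\pi\nu\cdot\frac{2n}N+o(1).$$
Integrating $R_q$ term by term gives (2) along subsequences where $\nu$ is bounded. Along subsequences where $|\nu|\to\infty$, both sides tend to $0$.

Suppose $\alpha,\beta\in\frac12+\mathbb Z$. Then $J$, $N$ and $\nu$ are integers. By compactness it suffices to consider sequences with $J/N$ convergent, and of one of two types.

- If $J/N=s/q$ throughout, then $\nu=0$ and $\gcd(J,N)/N=1/q$. Formula (2) gives $D_{n,j}\to\mathcal R(1/q)$.
- If $J/N$ never equals its limit, its reduced denominator tends to infinity, so $\mathcal R(\gcd(J,N)/N)\to0$. Also $D_{n,j}\to0$, by (2) or by the irrational case of Theorem 2.

Now suppose $\alpha,\beta$ are not both in $\frac12+\mathbb Z$. Put $\nu_q=q(\alpha-\frac12)-(\alpha+\beta+1)$. At least one of $\nu_2,\nu_3$ is not an integer. Take that $q$, and take $s=1$. Then $\nu=2(qj-n)+\nu_q$ takes each value in $\nu_q+2\mathbb Z$ along a sequence with $j/n\to1/q$.

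We have $|\sin\pi l\nu|\le l|\sin\pi\nu|$ and
$$\sum_{l\ge2}\frac1{l(l^2q^2-1)}<\frac1{q^2-1}.$$
So the series in (2) has the sign of its first term, and the limit of $D_{n,j}$ has the sign of $-\sin(\pi\nu_q)/\nu$. Both signs of $\nu$ occur. ∎

## 6. The semiclassical limit

### Proof of Theorem 4

**Step 1: the forbidden region.** Suppose $t_->0$, and fix a small $\delta>0$. For large $n$ and $k/n\le t_--\delta/2$, we have $|y_n-a_k|\ge(1+c)(b_k+b_{k+1})$. Hence $(1+c)|u_k|\le\max(|u_{k-1}|,|u_{k+1}|)$. Since $u_{-1}=0$, induction gives $(1+c)|u_k|\le|u_{k+1}|$.

The same argument applies from the right end when $t_+<1$. As $|u_k|\le\sqrt n$, we get, for large $n$,
$$|u_k|\le e^{-c_\delta n}\qquad\text{when }\operatorname{dist}(k/n,[t_-,t_+])\ge\delta.\tag{17}$$

**Step 2: turning points.** We claim that at each zero $t_0$ of $Q$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\sum_{|k/n-t_0|<\delta}u_k^2\,(1+\log_+u_k^2)=0.\tag{18}$$
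The cases $t_0=0$ and $t_0=1$ are included.

We may reverse the order of the indices, and we may replace $(u_k,a_k,y_n)$ by $((-1)^ku_k,-a_k,-y_n)$. So we can assume that $t_0=t_-$, $Q'(t_0)>0$ and $y-a(t_0)=2b(t_0)$. Then $(2b+a)'(t_0)>0$. Put
$$V_k=b_k+b_{k+1}+a_k-y_n,\qquad v_k=b_k(u_k-u_{k-1}).$$
Equation (3) becomes
$$v_{k+1}-v_k=-V_ku_k.\tag{19}$$

Work in the window $k_1\le k\le(t_0+\delta_0)n$, where $k_1=\max(0,\lfloor(t_0-\delta_0)n\rfloor)$ and $\delta_0$ is small. For large $n$, and with constants independent of $\delta_0$,
$$V_{k+1}-V_k\asymp1/n,\qquad|b_{k+1}-b_k|\le C/n,\qquad b_k\asymp1,\qquad|V_k|\le C\delta_0 .$$
Interpolate $V_k$ linearly, and continue it with slope $1/n$ to the left of the window. The resulting function has a unique zero $k_0=t_0n+o(n)$, which may be negative. For $k>k_0$ in the window, $V_k\asymp(k-k_0)/n$.

*Energy.* Define
$$E_k=v_k^2+b_kV_ku_ku_{k-1}=v_k^2-V_ku_kv_k+b_kV_ku_k^2 .$$
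By (19),
$$E_{k+1}-E_k=(V_{k+1}-V_k)\,b_{k+1}u_ku_{k+1}+V_k(b_{k+1}-b_k)u_k^2 .$$
We have $b_{k+1}u_ku_{k+1}=(b_{k+1}-V_k)u_k^2+u_kv_k$ and $v_k^2\le2E_k+C\delta_0u_k^2$. So, for $\delta_0$ small enough,
$$E_{k+1}\ge(1-C/n)E_k+c\,u_k^2/n.\tag{20}$$
Fix such a $\delta_0$. From now on constants may depend on it.

If $k_1=0$, then $E_{k_1}=v_0^2\ge0$. Otherwise $E_{k_1}\ge-e^{-cn}$ by (17). Iterating (20) gives
$$E_k\ge\frac cn\sum_{k_1\le j<k}u_j^2-e^{-cn}.\tag{21}$$

For $k>k_0$ we have $E_k\asymp v_k^2+V_ku_k^2$. By (20), $E_k\le CE_j\le C(u_j^2+u_{j-1}^2)$ for all $j\ge k$ in the window. Averaging over $j\ge(t_0+\delta_0/2)n$ gives $E_k\le C$. Hence, within the window,
$$u_k^2\le\frac{Cn}{k-k_0}\qquad\text{for }k_0<k\le(t_0+\delta_0/2)n.\tag{22}$$

*Hole filling.* Put $M(d)=\frac1n\sum_{k_1\le k\le k_0+dn}u_k^2$. We show that, for $n^{-2/3}\le d\le\delta_0/8$,
$$M(d)\le C\big(M(2d)-M(d)\big)+Ce^{-cn}.\tag{23}$$
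If $k_0+dn<k_1$, then $M(d)=0$ and there is nothing to prove. Otherwise, fix a nonzero smooth $\chi\ge0$ supported in $[5/4,7/4]$, and put $\chi_k=\chi((k-k_0)/(dn))$. Multiply (19) by $\chi_ku_k$ and sum by parts twice:
$$\sum_k\frac{\chi_k+\chi_{k-1}}{2b_k}v_k^2=\sum_ku_k^2\Big(\chi_kV_k+\tfrac12\big[b_{k+1}(\chi_{k+1}-\chi_k)-b_k(\chi_k-\chi_{k-1})\big]\Big).$$
The square bracket is $O((dn)^{-2})$, which is $O(d)$ because $d\ge n^{-2/3}$. Also $\chi_kV_k=O(d)$. Therefore
$$\sum_k\chi_kE_k\le Cdn\big(M(2d)-M(d)\big).$$
Since $\sum\chi_k\asymp dn$, comparison with (21) proves (23).

Rearranging (23) gives $M(d)\le\frac C{C+1}M(2d)+e^{-cn}$. Iterating and using $M\le1$, we find $\eta>0$ with
$$M(d)\le Cd^\eta\qquad(n^{-2/3}\le d\le\delta_0/8).$$

To prove (18), use $u_k^2\le n$ for $k\le k_0+2n^{1/3}$, and use (22) on the dyadic shells $dn/2<k-k_0\le dn$. For large $n$, the normalized sum in (18) is at most
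$$Cn^{-2\eta/3}\log n+C\sum_{d=2\delta,\ \delta,\ \delta/2,\dots}d^\eta\log(C/d).$$
This proves the claim.

**Step 3: the allowed region.** Let $I_\delta$ be the closed interval obtained from $[t_-,t_+]$ by removing the open $\delta$-neighbourhoods of the zeros of $Q$. For $k/n\in I_\delta$ we use the variables (14). By hypothesis 3 and (15),
$$|A_k|=1+O(n^{-2}),\qquad\arg A_k=\theta(k/n)+o(1),$$
and $nB_k$ equals a continuous function of $k/n$ up to $o(1)$.

Let $k'$ be the first index with $k'/n\in I_\delta$. Put $\Theta_k=\sum_{k'\le j<k}\arg A_j$ and $\xi_k=e^{-i\Theta_k}\zeta_k$. Then, with a continuous function $g$,
$$\xi_{k+1}-\xi_k=\frac1ng(k/n)e^{-2i\Theta_k}\bar\xi_k+o(1/n)|\xi_k| .$$
By Gronwall's inequality, both the supremum and the total variation of $\xi$ are $O(|\xi_{k'}|)$. Lemma 6 and summation by parts then give $\xi_k=\xi_{k'}(1+o(1))$ uniformly. Since $2b\sin\theta=\sqrt Q$, we obtain
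$$u_k=\sqrt{2N_n\,\rho(k/n)}\,(\sin\phi_k+o(1)),\qquad\phi_{k+1}-\phi_k=\theta(k/n)+o(1),$$
for some numbers $N_n=N_n(\delta)>0$.

By Lemma 6,
$$\frac1n\sum_{k/n\in I_\delta}u_k^2=N_n\Big(\int_{I_\delta}\rho+o(1)\Big).$$
The normalization in (3), together with (17) and (18), now gives $\lim_{\delta\to0}\limsup_n|N_n-1|=0$.

Finally, $F(2f\sin^2\phi)=2\sin^2\phi\,F(f)+fG(\phi)$. By (4), hypothesis 4 and Lemma 6,
$$\frac1n\sum_{k/n\in I_\delta}F(u_k^2)=\int_{I_\delta}\big(F(N_n\rho)+(1-\log2)N_n\rho\big)\,dt+o(1).$$
The other indices are negligible as $n\to\infty$ and then $\delta\to0$, by (17), (18) and the inequality $|F(s)|\le1+s\log_+s$. The function $\rho\log\rho$ is integrable because the zeros of $Q$ are simple. Hence $\frac1n\sum_kF(u_k^2)\to\int\rho\log\rho+1-\log2$, which is the assertion. ∎

### Proof of Corollary 5

The sequence $b_k$ is eventually increasing and unbounded, and $b_k/b_n-(k/n)^\gamma\to0$ uniformly for $k\le n$. By the Stolz–Cesàro theorem, $a_k/b_k\to2\omega$.

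Divide the recurrence by $2b_n$. Hypothesis 1 of Theorem 4 holds with $a(t)=\omega t^\gamma$ and $b(t)=t^\gamma/2$, and the difference quotients converge uniformly on compact subsets of $(0,1]$. The function
$$\frac{y-a(t)}{2b(t)}=yt^{-\gamma}-\omega$$
has nonvanishing derivative and is unbounded as $t\to0$. For the stated range of $y$ it takes values in $(-1,1)$ somewhere. This gives hypotheses 2–4.

For Meixner polynomials, $b_k=\sqrt{ck(k+\beta-1)}/(1-c)$ and $a_k=((1+c)k+c\beta)/(1-c)$. Since $m^2-r^2=1$, the function $Q$ is proportional to
$$r^2t^2-(x-mt)^2=r^2x^2-(t-mx)^2.$$
Under the substitution $t=x(m-r\cos\phi)$, the measure $\rho\,dt$ becomes uniform on $[0,\Phi]$, and $\rho=1/(rx\Phi\sin\phi)$. This gives the stated limit.

For Hermite polynomials $(\gamma,\omega)=(\frac12,0)$, and for Laguerre polynomials $(\gamma,\omega)=(1,1)$. In both cases $Q$ is proportional to $t-t_-$, with $t_-=x^2$ and $t_-=x$ respectively. Then $-\int\rho\log\rho=\log(2(1-t_-))-1$. ∎
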